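\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vw}{\vec{\omega}}

\begin{document}

\title{\bf\Large Multilinear Parabolic Muckenhoupt Weights:
Causal Singular Integrals, Sharp Loss of Time Lag, and Extrapolation
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B20; Secondary 42B25, 42B35.
\endgraf \emph{Key words and phrases}. multiple weight, one-sided weight,
time lag, causal Calder\'on--Zygmund operator, extrapolation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
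\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad We determine the multiple weights for which all
smooth causal $m$-linear singular integrals on the parabolic space
$\R^{n+1}$, $n\geq0$, are bounded. They are the weights whose joint
Muckenhoupt constant with time lag $\gamma$ grows at most polynomially in
$1/\gamma$. The expected one-sided form of the theorem of Lerner, Ombrosi,
P\'erez, Torres and Trujillo-Gonz\'alez turns out to be false for the maximal
operator. For singular integrals it is true above, and false below, the order
of smoothness $m/(\min_ir_i-1)$, where the $r_i$ are the Lebesgue exponents.
We also find, on the line, the sharp loss of time lag that restores the maximal
inequality. Finally, we prove a multilinear parabolic extrapolation theorem,
in which a loss of time lag is again unavoidable.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

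All functions below are defined on $\R^{n+1}$, whose last coordinate is time.
We allow $n=0$, and our results are new already in that case.

Muckenhoupt's theory of weights has been extended in two directions that
concern us. The first deals with operators that see only the future. Sawyer
\cite{S} found the weights for the one-sided maximal operator on the line, and
Aimar, Forzani and Mart\'in-Reyes \cite{AFM} showed that one-sided singular
integrals are bounded for them; sharp bounds were recently obtained in
\cite{L,WX}. The parabolic theory with time lag is due to Kinnunen and Saari
\cite{KS} and Kinnunen and Myyryl\"ainen \cite{KM}. It now includes fractional
integrals \cite{KYYZ}, extrapolation \cite{CKYYZ1}, and the extrapolation of
compactness of Cao, Kong, Yang, Yuan and Zhu \cite{CKYYZ2}, which prompted this
article. The second direction is multilinear. Lerner, Ombrosi, P\'erez, Torres
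and Trujillo-Gonz\'alez \cite{LOPTT} proved that one joint condition on a tuple
of weights governs both the multilinear maximal operator and the multilinear
Calder\'on--Zygmund operators of \cite{GT}. Their class and its fractional
version \cite{Mo} are the basis of multilinear extrapolation
\cite{LMO,N,COY}.

As far as we know, the two theories have not been combined, even on the line.
We show that the obvious combination is false, and we determine what replaces
it.

Fix $p\in(1,\infty)$ and let
$d_p((x,t),(y,s)):=\max\{\|x-y\|_\infty,|t-s|^{1/p}\}$. A \emph{parabolic
rectangle} with edge length $L$ is a set $R=R(x,t,L):=Q\times[t-L^p,t+L^p)$,
where $Q:=x+[-L,L)^n$. For a \emph{time lag} $\gamma\in[0,1)$, let
\[
R^-(\gamma):=Q\times[t-L^p,t-\gamma L^p),\qquad
R^+(\gamma):=Q\times[t+\gamma L^p,t+L^p).
\]
If $n=0$, these are intervals and the value of $p$ is irrelevant. Throughout,
$m\geq2$, $\vec r=(r_1,\dots,r_m)\in(1,\infty)^m$, and
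\begin{equation}\label{exponents}
\frac1r:=\sum_{i=1}^m\frac1{r_i},\quad 0\leq\alpha<\frac1r,\quad
\frac1q:=\frac1r-\alpha,\quad \beta:=\frac1{\min_ir_i-1},\quad
k:=\lceil\beta\rceil+1=\Big\lceil\max_ir_i'\Big\rceil .
\end{equation}
A \emph{weight} is a measurable function with values in $(0,\infty)$. For a
tuple $\vw=(\omega_1,\dots,\omega_m)$ of weights, put
$\omega:=\prod_i\omega_i$ and
\[
[\vw]_\gamma:=[\vw]_{\vec r,\gamma}:=\sup_R|R|^{\alpha-m}
\|\omega\one_{R^-(\gamma)}\|_{L^q}
\prod_{i=1}^m\|\omega_i^{-1}\one_{R^+(\gamma)}\|_{L^{r_i'}}.
\]
This quantity is nonincreasing in $\gamma$. The \emph{multilinear parabolic
Muckenhoupt class} $A^+_{\vec r,q}(\gamma)$ consists of the tuples for which it
is finite. The associated maximal operator is
\[
M_\alpha^{\gamma+}\vec f(z):=\sup_{R:\,z\in R^-(\gamma)}|R|^{\alpha-m}
\prod_{i=1}^m\int_{R^+(\gamma)}|f_i|.
\]
For an operator $T$, let $\|T\|_{\vw}$ be the best constant in
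$\|\omega\,T\vec f\|_{L^q}\leq C\prod_i\|f_i\omega_i\|_{L^{r_i}}$, where the
$f_i$ are bounded, compactly supported, and have finite norms. Testing on
truncations of $\omega_i^{-r_i'}\one_{R^+(\gamma)}$ gives
\begin{equation}\label{necessary}
[\vw]_\gamma\leq\|M_\alpha^{\gamma+}\|_{\vw}.
\end{equation}

We next describe the singular integrals. Let $D:=(n+p)(m-\alpha)$. For
$z=(x,t)$ and points $y_1,\dots,y_m\in\R^{n+1}$ with time coordinates
$s_1,\dots,s_m$, let
\[
h=h(z,\vec y):=\max_id_p(z,y_i),\qquad
\vartheta=\vartheta(z,\vec y):=h^{-p}\min_i(s_i-t)_+\in[0,1].
\]
Consider $m$-linear operators $T$, defined on bounded compactly supported
functions, such that
\begin{gather}
\|T\vec f\|_{L^{\frac1{m-\alpha},\infty}}\lesssim\prod_i\|f_i\|_{L^1},
\label{weak}\\
T\vec f(z)=\int K(z,\vec y)\prod_if_i(y_i)\,d\vec y
\quad\text{for almost every }z\notin\bigcap_i\operatorname{supp}f_i.
\label{representation}
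\end{gather}
We call $T$ \emph{causal of order} $\delta>0$ if, for some $\varepsilon_0>0$
and whenever $d_p(z,z')\leq h/2$,
\begin{equation}\label{kernel}
|K(z,\vec y)|\lesssim\frac{\vartheta^\delta}{h^D},\qquad
|K(z,\vec y)-K(z',\vec y)|\lesssim
\frac{d_p(z,z')^{\varepsilon_0}}{h^{D+\varepsilon_0}}.
\end{equation}
We call $T$ \emph{smooth causal} if $K$ vanishes where $\vartheta=0$, is
$C^\infty$ where $h>0$, and each derivative of $K$ of order $u\geq0$ in the
space variables and $u'\geq0$ in the time variables is $O(h^{-D-u-pu'})$. The
order $\delta$ reflects smoothness in time. Indeed, if $K$ vanishes for
$s_i\leq t$ and satisfies the scale invariant $C^\delta$ estimates in $s_i$,
then Taylor's formula at $s_i=t$ gives the first bound in \eqref{kernel}. In
particular, a smooth causal operator is causal of every order.

Our first main result identifies the weights for these operators.

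\begin{theorem}\label{characterization}
For any tuple $\vw$ of weights, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For some $N$, $\sup_{0<\gamma<1}\gamma^N[\vw]_\gamma<\infty$.
\item[\rm(ii)] For some $N$,
$\sup_{0<\gamma<1}\gamma^N\|M_\alpha^{\gamma+}\|_{\vw}<\infty$.
\item[\rm(iii)] For some $\delta$, every causal operator $T$ of order $\delta$
satisfies $\|T\|_{\vw}<\infty$.
\item[\rm(iv)] Every smooth causal operator $T$ satisfies $\|T\|_{\vw}<\infty$.
\end{enumerate}
\end{theorem}

The direct one-sided analogue of the class in \cite{LOPTT} is
$A^+_{\vec r,r}(0)$. In the theories of \cite{AFM} and \cite{LOPTT}, any
H\"older exponent of the kernel suffices. The second main result shows that
here a definite amount of smoothness is needed, and computes it.

\begin{theorem}\label{threshold}
Let $\alpha=0$.
\begin{enumerate}
\item[\rm(i)] If $\delta>m\beta$, $T$ is causal of order $\delta$, and
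$\vw\in A^+_{\vec r,r}(0)$, then $\|T\|_{\vw}<\infty$, with a bound that
depends on $\vw$ only through $[\vw]_0$.
\item[\rm(ii)] If $0<\delta<m\beta$, there exist a causal operator $T$ of order
$\delta$ and $\vw\in A^+_{\vec r,r}(0)$ such that
$\|T\|_{\vw}=\|M_0^{0+}\|_{\vw}=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider bilinear Calder\'on--Zygmund operators on the line whose kernels
satisfy the standard Lipschitz estimates and are supported in
$\{s_1,s_2\geq t\}$. They satisfy \eqref{weak} by \cite{GT}, so they are causal
of order $1$, and our example for $\delta=1$ is one of them. Hence all of them
are bounded for all weights in $A^+_{\vec r,r}(0)$ if $\min\{r_1,r_2\}>3$, and
this is false if $\min\{r_1,r_2\}<3$. For the maximal operator it is false for
every $\vec r$.
\end{remark}

In the linear theory all positive time lags define the same class, and this
class characterizes the maximal inequality \cite{KS,KM}. The third main result
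shows that both facts fail for $m\geq2$. Put
$\rho(\gamma):=\frac{1+\gamma}{1-\gamma}$.

\begin{theorem}\label{lag}
Let $\gamma_0,\gamma\in[0,1)$, and let $k$ be as in \eqref{exponents}.
\begin{enumerate}
\item[\rm(i)] Suppose that $n=0$ and $\rho(\gamma)>\rho(\gamma_0)^k$, or that
$n\geq1$ and $1+2\gamma>\rho(\gamma_0)^k$. Then, for
$\vw\in A^+_{\vec r,q}(\gamma_0)$, the norm $\|M_\alpha^{\gamma+}\|_{\vw}$ is
bounded in terms of $[\vw]_{\gamma_0}$.
\item[\rm(ii)] If $n\geq0$, $\alpha=0$ and $\rho(\gamma)<\rho(\gamma_0)^k$, then
$\|M_0^{\gamma+}\|_{\vw}=\infty$ for some $\vw\in A^+_{\vec r,r}(\gamma_0)$.
\end{enumerate}
\end{theorem}

Thus, for $\alpha=0$, the critical relation on the line is
$\operatorname{artanh}\gamma=k\operatorname{artanh}\gamma_0$, and in every
dimension the critical ratio $\gamma/\gamma_0$ tends to the integer $k$ as
$\gamma_0\to0$. A characterization is recovered if all lags are taken together.
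For $\alpha>0$, let
\[
I_\alpha^{\gamma+}\vec f(z):=\int_{\{\vartheta(z,\vec y)>\gamma\}}
h(z,\vec y)^{-D}\prod_if_i(y_i)\,d\vec y.
\]
For $m=1$ this formula gives the parabolic fractional integral of
\cite{KYYZ,CKYYZ2}.

\begin{corollary}\label{alllags}
A tuple $\vw$ belongs to $A^+_{\vec r,q}(\gamma)$ for all $\gamma\in(0,1)$ if
and only if $\|M_\alpha^{\gamma+}\|_{\vw}<\infty$ for all $\gamma\in(0,1)$. If
$\alpha>0$, the same holds with $I_\alpha^{\gamma+}$ in place of
$M_\alpha^{\gamma+}$.
\end{corollary}

Our last result is a multilinear counterpart of the parabolic extrapolation
theorem of \cite{CKYYZ1}.

\begin{theorem}\label{extrapolation}
Let $\vec u\in(1,\infty)^m$ satisfy
$1/\widetilde q:=\sum_i1/u_i-\alpha>0$. There is $c\in(0,1)$, depending only on
$n,p,\vec r,\vec u$, with the following property. Let $\gamma\in(0,1)$, and let
$\mathcal G$ be a family of tuples $(g,f_1,\dots,f_m)$ of measurable functions.
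Suppose that, for some nondecreasing function $\mathcal N_0$,
\[
\|g\omega\|_{L^{\widetilde q}}\leq\mathcal N_0([\vw]_{\vec u,\gamma})
\prod_i\|f_i\omega_i\|_{L^{u_i}}
\]
holds on $\mathcal G$ for all $\vw\in A^+_{\vec u,\widetilde q}(\gamma)$. Then,
for some nondecreasing function $\mathcal N$,
\[
\|g\omega\|_{L^q}\leq\mathcal N([\vw]_{\vec r,c\gamma})
\prod_i\|f_i\omega_i\|_{L^{r_i}}
\]
holds on $\mathcal G$ for all $\vw\in A^+_{\vec r,q}(c\gamma)$. Both inequalities
are understood to hold whenever the norms on the right are finite.
\end{theorem}

\begin{remark}
(i) One cannot take $c=1$. Let $n=0$, $m=2$ and
$\rho(\gamma_0)^2<\rho(\gamma)<\rho(\gamma_0)^3$. By Theorem \ref{lag},
$M_0^{\gamma+}$ is bounded for the whole class $A^+_{\vec r,r}(\gamma_0)$ if
$\vec r=(2,2)$, but not if $\vec r=(\frac32,\frac32)$. Theorem \ref{threshold}
shows in the same way that extrapolation fails at lag zero.

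(ii) We do not decide the borderline cases $\delta=m\beta$ and
$\rho(\gamma)=\rho(\gamma_0)^k>1$, nor the exact critical curve in Theorem
\ref{lag} for $n\geq1$. We also leave open whether compactness extrapolates to
these classes.
\end{remark}

The proofs in \cite{LOPTT,LMO} use that each dual weight $\omega_i^{-r_i'}$
belongs to $A_\infty$. This has no one-sided analogue: in our examples
$\omega_1^{-r_1'}$ is integrable on the whole line. Our substitute is a chain of
$k$ applications of the weight condition, placed in the time gap between
$R^-(\gamma)$ and $R^+(\gamma)$ (Lemma \ref{chain}). It shows that, where a dual
weight is irregular, the local Muckenhoupt constant is small enough to
compensate. The idea of exchanging a power of the Muckenhoupt constant for the
mass of the dual weights on a subset appears in the two-sided sharp bounds of
Li, Moen and Sun \cite{LMS}. That an operator may be given a larger lag than the
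weight condition goes back, in the linear case, to Lerner and Ombrosi \cite{LO}
and Berkovits \cite{B}. We also use the good-$\lambda$ method of Coifman and
Fefferman \cite{CF}, the iteration of Rubio de Francia \cite{R}, and the strategy
of \cite{LMO} of changing one exponent at a time.

Section \ref{s2} contains the main maximal estimate and the proof of Theorem
\ref{lag}. In Section \ref{s3} we control causal operators by maximal operators
and prove Theorems \ref{characterization} and \ref{threshold} and Corollary
\ref{alllags}. Section \ref{s4} is devoted to Theorem \ref{extrapolation}.

We close with some notation. We write $X\lesssim Y$ if $X\leq CY$, and
$X\sim Y$ if $X\lesssim Y\lesssim X$. Further, $\sigma(E):=\int_E\sigma$ and
$\fint_E:=|E|^{-1}\int_E$. Given $\vw$, we always put $v:=\omega^q$ and
$\sigma_i:=\omega_i^{-r_i'}$, so that
\begin{equation}\label{identity}
v^{1/q}\prod_i\sigma_i^{1/r_i'}\equiv1\qquad\text{and}\qquad
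\frac1q+\sum_i\frac1{r_i'}=m-\alpha .
\end{equation}
These functions are locally integrable as soon as some $[\vw]_\gamma$ is finite.

\section{Proof of Theorem \ref{lag}}\label{s2}

Let $\varkappa>0$. The \emph{cells of generation} $j\in\mathbb Z$ are the
translates of $[0,2^j)^n\times[0,\varkappa2^{\lfloor jp\rfloor})$ by integer
multiples of its sides, and $\mathcal D(\varkappa)$ is the family of all cells.
Two cells are nested or disjoint, and every side at least doubles from one
generation to the next.

A \emph{box} is a product of nonempty bounded intervals of the form $[a,b)$. For
a box $U\subset\R^d$, let $U^*:=U+[-1,1]^d$. For a cell $P$ and
$U\subset\R^{n+1}$, let $U(P)$ be the image of $U$ under the coordinatewise
increasing affine map of $[0,1)^{n+1}$ onto $P$. We write $P^*$ for the image of
$[-1,2)^{n+1}$. For $a\in\mathbb N$, $P^a$ is the cell obtained by moving $P$
forward in time by $a$ times its temporal side.

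Lemmas \ref{elementary}--\ref{chain} and Proposition \ref{main} are invariant
under dilations of time. Hence \emph{their constants do not depend on
$\varkappa$}, and we prove them for $\varkappa=1$.

\begin{lemma}\label{elementary}
Let $a\in\mathbb N$.
\begin{enumerate}
\item[\rm(i)] For $0\leq H\in L^1$ there is $\Pi\geq0$, with
$\|\Pi\|_{L^1}\lesssim\|H\|_{L^1}$, such that $\inf_P\Pi\geq X$ whenever
$H\geq X$ on at least half of one of the cells $P^1,\dots,P^a$.
\item[\rm(ii)] Let $U$ be a box and $\mathcal F$ a family of cells such that the
sets $U(P)$, $P\in\mathcal F$, have bounded overlap. Then there are sets
$G_P\subset P^a$, $P\in\mathcal F$, with bounded overlap and
$|G_P|\geq\frac34|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\Pi:=C[M(H^{1/2})]^2$, where $M$ is the Hardy--Littlewood maximal
operator over parabolic rectangles, which is bounded on $L^2$.

For (ii), let $N_P$ be the sum of the functions $\one_{S^a}$ over all
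$S\in\mathcal F$ with $S^a\subset P^a$. For these $S$ the sets $U(S)$ lie in a
fixed dilate of $P$, so $\int N_P\leq C|P|$. Put
$G_P:=P^a\cap\{N_P\leq4C\}$. If a point lies in $G_P$ for all $P$ in a finite
subfamily, then, by looking at the largest such $P$, we see that the subfamily
has at most $4C$ elements.
\end{proof}

The next lemma passes from weighted averages to a function that is integrable
for Lebesgue measure. The weight is arbitrary.

\begin{lemma}\label{embedding}
Let $U=B\times[a,b)$, where $B\supset[0,1)^n$ is a box and $0\leq a<b$ are
integers. Let $a'\in\mathbb N$, $s\in(1,\infty)$, and
$\widetilde P:=P^1\cup\dots\cup P^{a'}$. For a locally integrable weight $\sigma$
and $F\geq0$, put
\[
F_P:=\frac1{\sigma(U^*(P))}\int_{U(P)}F\sigma,\qquad
H(z):=\sup_{P:\,z\in\widetilde P}F_P^s
\min\left\{\sigma(z),\frac{\sigma(U^*(P))}{|P|}\right\}.
\]
Then $\int H\leq C\log(1+b)\int F^s\sigma$, where $C$ depends only on
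$n,s,B,a,a'$.
\end{lemma}

\begin{proof}
We may restrict the supremum to finitely many cells. Choosing disjoint sets
$Z_P\subset\widetilde P$ on which it is attained, we get
$\int H\leq a'\sum_Pc_PF_P^s$ with
$c_P:=\min\{\sigma(Z_P),\sigma(U^*(P))\}$. Fix these numbers. Since
$F_P\leq\|F\|_{L^\infty}$, the Marcinkiewicz theorem reduces the lemma to
\begin{equation}\label{weakembedding}
\sum_{P:\,F_P>\lambda}c_P\lesssim\frac{\log(1+b)}\lambda\int F\sigma
\qquad\text{for all }F\geq0\text{ and }\lambda>0 .
\end{equation}
Order the cells with $F_P>\lambda$ by decreasing size, and cells of equal size by
increasing time. Go through the list and select $P$ unless
$\widetilde P\subset U^*(S)$ for some $S$ selected earlier. As the sets $Z_P$ are
disjoint, the left side of \eqref{weakembedding} is at most
\[
2\sum_{S\text{ selected}}\sigma(U^*(S))
\leq\frac2\lambda\sum_{S\text{ selected}}\int_{U(S)}F\sigma .
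\]

It remains to count the selected cells $P$ for which $U(P)$ contains a given
point. Let $S$ and $P$ be two of them, with $S$ selected first. Their generations
differ by at most $C\log(1+b)$, for otherwise $\widetilde P\cup U(P)$ would lie
in a box with sides shorter than those of $S$, and hence in $U^*(S)$. Within one
generation only boundedly many spatial projections occur. If $S$ and $P$ have the
same generation and projection, then $P=S^u$ with $1\leq u<b$. The range
$a\leq u\leq b-a'$ is excluded, because there $\widetilde P\subset U^*(S)$. This
leaves at most $a+a'$ values of $u$. So the overlap is at most $C\log(1+b)$.
\end{proof}

The following lemma goes back from Lebesgue measure to a weight. What matters is
that $\Lambda$ enters only logarithmically.

\begin{lemma}\label{return}
Let $U$ be a box, $a\in\mathbb N$, $\sigma$ a locally integrable weight, and
$\mathcal F$ a family of cells. Suppose that, for each $P\in\mathcal F$, we have
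$\sigma(U^*(P))/|P|\leq\Lambda\sigma$ on at least half of $P^a$. Let
$\lambda_P\geq\sigma(U^*(P)\cup P^a)/|P|$. Then, for all $\Pi\geq0$,
\[
\int\sup_{P\in\mathcal F}\frac{\inf_P\Pi}{\lambda_P}\one_{U(P)}\,\sigma
\leq C\log(2+\Lambda)\int\Pi,
\]
where $C$ depends only on $n,U,a$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is finite. It suffices to show that, if all cells
of $\mathcal F$ lie in a cell $S_0$, then
\begin{equation}\label{packing}
\int\sup_{P\in\mathcal F}\lambda_P^{-1}\one_{U(P)}\,\sigma
\lesssim\log(2+\Lambda)|S_0| .
\end{equation}
Indeed, the maximal cells of $\{P\in\mathcal F:\inf_P\Pi>u\}$ are disjoint
subsets of $\{\Pi>u\}$. We apply \eqref{packing} to this family inside each of
them and integrate in $u$.

For $l\in\mathbb Z$, go through the cells with $2^{l-1}<\lambda_P\leq2^l$ by
decreasing size, and select $P$ unless $U(P)\subset U^*(S)$ for some $S$ selected
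earlier. Call the selected family $\mathcal F_l$. If two of the sets $U(P)$,
$P\in\mathcal F_l$, meet, then their generations differ by a bounded amount. So
these sets have bounded overlap. Let $G_P$ be given by Lemma
\ref{elementary}(ii). We have $\sigma\leq2^{l+3}$ on at least $\frac78$ of $P^a$.
Hence, on a subset of $G_P$ of measure at least $|P|/8$,
\[
\frac{\sigma(U^*(P))}{2^l|P|}\leq
\min\{1,\Lambda2^{-l}\sigma\}\one_{\{\sigma\leq2^{l+3}\}}=:\psi_l .
\]
All the sets $G_P$ lie in $E:=S_0\cup S_0^1\cup\dots\cup S_0^a$. Therefore the
left side of \eqref{packing} is at most
\[
2\sum_l2^{-l}\sum_{P\in\mathcal F_l}\sigma(U^*(P))\lesssim\int_E\sum_l\psi_l,
\]
and $\sum_l\psi_l\lesssim\log(2+\Lambda)$ pointwise.
\end{proof}

We now introduce the chain. A \emph{pattern} consists of a box
$B\supset[0,1)^n$ and integers $0<a_0<\dots<a_k$ and $b>a_k+1$. Put
\[
W:=B\times[a_k+1,b),\qquad V_j:=B^*\times[a_j,b+1)\quad(1\leq j\leq k),
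\]
so that $V_1\supset\dots\supset V_k=W^*$. The \emph{links} of a cell $P$ are the
pairs of sets
\[
(P^*,P^{a_0}),\qquad(P^*\cup P^{a_0},V_1(P)),\qquad
(P^{a_j},V_{j+1}(P))\quad(1\leq j\leq k-1).
\]
Let $v,\sigma_1,\dots,\sigma_m$ be locally integrable and $A\geq1$. We call $P$
\emph{$A$-admissible} if each of its links $(E,E')$ satisfies
\begin{equation}\label{link}
\left[\frac{v(E)}{|P|}\right]^{1/q}
\prod_i\left[\frac{\sigma_i(E')}{|P|}\right]^{1/r_i'}\leq A .
\end{equation}
If $E\subset R^-(\gamma)$ and $E'\subset R^+(\gamma)$, then the left side is at
most $(|R|/|P|)^{m-\alpha}[\vw]_\gamma$. We abbreviate
\[
v_P:=\frac{v(P^*\cup P^{a_0})}{|P|},\quad
\sigma_{i,j}:=\frac{\sigma_i(V_j(P))}{|P|},\quad
\Phi_j:=\prod_i\sigma_{i,j}^{1/r_i'},\quad\Gamma_P:=v_P^{1/q}\Phi_k .
\]

\begin{lemma}\label{chain}
Let $P$ be $A$-admissible. Then the following hold, with constants depending only
on $\vec r$ and $q$.
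\begin{enumerate}
\item[\rm(i)] $v(P^*)/|P|\lesssim A^qv$ on at least half of $P^{a_0}$.
\item[\rm(ii)] For $1\leq j\leq k-1$, on at least half of $P^{a_j}$,
\[
\frac{\Phi_{j+1}}{\Phi_j}\lesssim
A\prod_i\min\left\{1,\frac{\sigma_i}{\sigma_{i,j}}\right\}^{1/r_i'}.
\]
\item[\rm(iii)] For some $1\leq j\leq k-1$, on at least half of $P^{a_j}$,
\[
\Gamma_P\lesssim A^{1+\beta}
\prod_i\min\left\{1,\frac{\sigma_i}{\sigma_{i,k}}\right\}^{1/r_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of a cell \emph{typical} if none of $v,\sigma_1,\dots,\sigma_m$
exceeds there $2(m+1)$ times its average over the cell. Typical points fill at
least half of the cell.

At a typical point of $P^{a_0}$, the first link and \eqref{identity} give
\[
[v(P^*)/|P|]^{1/q}\lesssim A\prod_i\sigma_i^{-1/r_i'}=Av^{1/q},
\]
which is (i). At a typical point of $P^{a_j}$, the link $(P^{a_j},V_{j+1}(P))$
gives
\[
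\Phi_{j+1}\lesssim Av^{-1/q}=A\prod_i\sigma_i^{1/r_i'} .
\]
At such a point $\sigma_i\lesssim\min\{\sigma_{i,j},\sigma_i\}$, because
$P^{a_j}\subset V_j(P)$. This proves (ii).

For (iii), choose $j$ for which $\Phi_{j+1}/\Phi_j$ is largest. This ratio is at
most $1$. The second link says that $v_P^{1/q}\Phi_1\leq A$. Since
$k-1\geq\beta$,
\[
\Gamma_P\leq A\frac{\Phi_k}{\Phi_1}
\leq A\left(\frac{\Phi_{j+1}}{\Phi_j}\right)^{k-1}
\leq A\left(\frac{\Phi_{j+1}}{\Phi_j}\right)^{\beta}.
\]
Now use (ii), $\sigma_{i,j}\geq\sigma_{i,k}$, and $\beta/r_i'\geq1/r_i$.
\end{proof}

\begin{proposition}\label{main}
Fix a pattern and let
\[
\mathcal M\vec f:=\sup_P\one_P|P|^{\alpha-m}\prod_i\int_{W(P)}|f_i|,
\]
where $P$ runs over the $A$-admissible cells. Then
$\|\mathcal M\|_{\vw}\leq CA^{1+\beta}[\log(A+b)]^{2/r}$, where $C$ depends only
on $n,p,\vec r,\alpha,B,a_k$.
\end{proposition}

\begin{proof}
Let $\|f_i\omega_i\|_{L^{r_i}}=1$ and write $|f_i|=F_i\sigma_i$, so that
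$\int F_i^{r_i}\sigma_i=1$. Apply Lemma \ref{embedding} to $F_i$ and $\sigma_i$
with $U=W$, $a'=a_k$ and $s=r_i$. Denote the resulting averages and function by
$F_{i,P}$ and $H_i$. By H\"older's inequality, $H:=\prod_iH_i^{r/r_i}$ satisfies
$\int H\lesssim\log b$.

For an admissible $P$, Lemma \ref{chain}(iii) shows that, on at least half of
some $P^{a_j}$,
\[
v_P^{1/q}\prod_i\frac1{|P|}\int_{W(P)}|f_i|
=\Gamma_P\prod_i\left(F_{i,P}^{r_i}\sigma_{i,k}\right)^{1/r_i}
\lesssim A^{1+\beta}H^{1/r}.
\]
By Lemma \ref{elementary}(i), we may replace $H$ here by $\inf_P\Pi$, where
$\int\Pi\lesssim\log b$. Since $\alpha q=q/r-1$ and $|P|\inf_P\Pi\leq\int\Pi$, it
follows that
\[
(\mathcal M\vec f)^q\lesssim A^{(1+\beta)q}\left(\int\Pi\right)^{q/r-1}
\sup_P\frac{\inf_P\Pi}{v_P}\one_P .
\]
By Lemma \ref{chain}(i), Lemma \ref{return} applies with $\sigma=v$,
$U=[0,1)^{n+1}$, $a=a_0$ and $\Lambda\sim A^q$. It gives
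\begin{equation}\label{vreturn}
\int\sup_P\frac{\inf_P\Pi}{v_P}\one_P\,v\lesssim\log(2+A)\int\Pi .
\end{equation}
Hence $\|\omega\mathcal M\vec f\|_{L^q}\lesssim
A^{1+\beta}(\log b)^{1/r}[\log(2+A)]^{1/q}$, and $1/q\leq1/r$.
\end{proof}

For a small lag we use cells that are as wide as the rectangle but as thin as its
time gap. This choice gives the sharp power of $\gamma$ for $\alpha=0$ in every
dimension.

\begin{corollary}\label{growth}
There is $c=c(n,p,k)\in(0,1)$ such that, for all $\gamma\in(0,1)$ and with
$\Omega:=1+[\vw]_{c\gamma}$,
\[
\|M_\alpha^{\gamma+}\|_{\vw}\lesssim\gamma^{-(m-\alpha)\beta}\,
\Omega^{1+\beta}\left[\log(2\Omega/\gamma)\right]^{2/r}.
\]
The implicit constant is independent of $\gamma$ and $\vw$.
\end{corollary}

\begin{proof}
Use $\mathcal D(\varkappa)$ and the pattern given by
\begin{equation}\label{standard}
B:=[-2,3)^n,\quad a_j:=3+2j,\quad
\varkappa:=\frac{2^{-p}\gamma}{a_k+1},\quad b:=\lceil4/\varkappa\rceil+1 .
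\end{equation}
Let $R$ have edge length $L$, and let $P$ be a cell of generation $j$, with
$L\leq2^j<2L$, that meets $R^-(\gamma)$. Its temporal side $\tau$ lies between
$\varkappa L^p/2$ and $2^p\varkappa L^p$. Thus $(a_k+1)\tau\leq\gamma L^p$ and
$(b-1)\tau\geq2L^p$, so that
\begin{equation}\label{cover}
R^+(\gamma)\subset W(P)\qquad\text{and}\qquad|P|\sim\gamma|R| .
\end{equation}
The two sets in any link of a cell of generation $j$ are separated by a time gap
of length $\tau\sim\gamma2^{jp}$, and their union has $d_p$-diameter
$\lesssim2^j$. So they lie in $R_0^-(c\gamma)$ and $R_0^+(c\gamma)$ for a
rectangle $R_0$ of edge length $\sim2^j$ centered in the middle of the gap. Hence
every cell is $A$-admissible with $A\sim\gamma^{\alpha-m}\Omega$. By
\eqref{cover}, $M_\alpha^{\gamma+}\vec f\lesssim\gamma^{m-\alpha}\mathcal M\vec f$.
Now apply Proposition \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
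\emph{Proof of (i).} Let $t_0:=1$ if $n=0$, and $t_0:=1+\gamma$ if $n\geq1$. In
both cases the hypothesis reads $(t_0+\gamma)/(t_0-\gamma)>\rho(\gamma_0)^k$, and
it implies $\gamma>\gamma_0$. Choose $t_*>t_0$ and
$-\gamma=u_0<u_1<\dots<u_k<\gamma$ with
$(t_*-u_j)/(t_*-u_{j+1})>\rho(\gamma_0)$ for $0\leq j<k$. Take $h_j$ slightly
smaller than $(t_*-u_j)/(1+\gamma_0)$. Then
\[
(1-\gamma_0)h_j>t_*-u_{j+1},\qquad(1+\gamma_0)h_j<t_*-u_j<2h_j,\qquad
2h_0>t_*+1,
\]
and $h_j>1$ if $n\geq1$. Let $R_j$ be the parabolic rectangle with spatial center
$0$ and time interval $[t_*-2h_j,t_*)$. By these inequalities:
\begin{itemize}
\item the interior of $R_j^+(\gamma_0)$ contains $[-1,1]^n\times[u_{j+1},1]$;
\item the interior of $R_j^-(\gamma_0)$ contains $[-1,1]^n\times\{u_j\}$;
\item the interior of $R_0^-(\gamma_0)$ contains $[-1,1]^n\times[-1,-\gamma]$.
\end{itemize}

We use $\mathcal D(1)$. Fix $a_0$ so large that, for every cell $P$, the sets
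$P^*$ and $P^{a_0}$ lie in the lower and upper parts, with lag $\gamma_0$, of a
rectangle of measure $\sim|P|$.

Let $R$ have edge length $L$ and let $z\in R^-(\gamma)$. Transport the times
$u_j$ and the rectangles $R_j$ by the translation and parabolic dilation that
take $R(0,0,1)$ onto $R$. Let $P\ni z$ be the cell of generation $l$, where
$\epsilon L\leq2^l<2\epsilon L$. For $1\leq j\leq k$, choose $a_j$ so that
$P^{a_j}$ contains points with time $u_j$. If $\epsilon$ is small, independently
of $R$ and $z$, then $a_0<\dots<a_k$, and there is a smallest box $B$ with integer
vertices and a smallest $b$ such that $R^+(\gamma)\subset W(P)$. Moreover, by the
three inclusions above, the link that ends in $V_{j+1}(P)$ then lies in
$(R_j^-(\gamma_0),R_j^+(\gamma_0))$.

Fix such an $\epsilon$. Then $P$ is $A$-admissible with
$A\sim1+[\vw]_{\gamma_0}$, and only finitely many patterns occur. So
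$M_\alpha^{\gamma+}$ is dominated by a finite sum of operators covered by
Proposition \ref{main}.

\emph{Proof of (ii).} It suffices to treat $n=0$. Indeed, for $\alpha=0$ and
weights that depend only on time, $[\vw]_{\gamma_0}$ does not depend on $n$, and
test functions on the line can be multiplied by the indicator of a large spatial
cube.

We may assume that $r_1=\min_ir_i$, so that $k-2<\beta=r_1'/r_1$. Choose $\theta$
and $\lambda$ with
\[
\theta r_1'>1\geq\theta(k-2)r_1,\qquad1<\lambda<\rho(\gamma_0),\qquad
\rho(\gamma)<\lambda^k .
\]
Let $\omega_i:=1$ for $i\geq3$ and
\[
\omega_1(t):=(1+|t|)^{1/r_1'}\log^\theta(e+|t|),\qquad
\omega_2(t):=\prod_{j\geq1:\ \lambda^j<-t}j^{-\theta}.
\]
Then $\sigma_1\in L^1(\R)$ and $\omega_2$ is nondecreasing.

We check that $[\vw]_{\gamma_0}<\infty$. Let $I=[t-h,t+h)$ and
$t_\pm:=t\pm\gamma_0h$. The quantity to be bounded is at most a constant times
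\begin{equation}\label{twofactors}
\frac{\omega_2(t_-)}{\omega_2(t_+)}\cdot
\left[\sup_I\omega_1\left(\frac1h\int_{I^+(\gamma_0)}\sigma_1\right)^{1/r_1'}\right].
\end{equation}
The first factor is at most $1$. Fix $\epsilon\in(0,\gamma_0)$ with
$\lambda<1+2\gamma_0/(1-\gamma_0+\epsilon)$. If $h$ is bounded, or if
$\operatorname{dist}(0,I^+(\gamma_0))\geq\epsilon h$, then
$\sup_I\omega_1\lesssim\inf_{I^+(\gamma_0)}\omega_1$ and the second factor is
bounded. In the remaining case $h$ is large and $I\subset[-3h,3h]$, so the second
factor is $\lesssim\log^\theta h$. Also
$-(1-\gamma_0+\epsilon)h<t_+<\epsilon h$. It follows that
$-t_-=-t_++2\gamma_0h\geq\gamma_0h$ and $-t_->\lambda(-t_+)$. Hence
$-t_+\leq\lambda^j<-t_-$ for some $j\sim\log h$, and the first factor is at most
$j^{-\theta}$. So \eqref{twofactors} is bounded.

We turn to the maximal operator. Choose $\kappa$ with $(1-\gamma)\kappa>1$ and
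$(1+\gamma)\kappa<\lambda^k$, and let $I_j:=[-2\kappa\lambda^j,0)$ for $j\geq1$.
For a small $\epsilon'>0$, the intervals
$J_j:=(-(1+\epsilon')\lambda^j,-\lambda^j)$ are disjoint, and $I_j^+(\gamma)$
contains $J_j\cup[-1,0)$. The intervals
$J_j':=I_j^-(\gamma)\cap[-\lambda^{j+k},0)$ have length $\sim\lambda^j$ and
bounded overlap. We have $\omega_2\leq(j!)^{-\theta}$ on $J_j$, and
$\omega_2\geq((j+k-1)!)^{-\theta}$ on $J_j'$. Put $c_j:=j^{-\theta(k-2)r_1}$ and
\[
f_1:=\one_{[-1,0)},\qquad
f_i:=\omega_i^{-1}\sum_{j\leq N}\left(\frac{c_j}{|J_j|}\right)^{1/r_i}\one_{J_j}
\quad(i\geq2).
\]
Then $\prod_i\|f_i\omega_i\|_{L^{r_i}}\sim(\sum_{j\leq N}c_j)^{1/r-1/r_1}$. On
$J_j'$, for $j\leq N$,
\[
\omega M_0^{\gamma+}\vec f\gtrsim\lambda^{j/r_1'}j^{\theta}\,j^{-\theta(k-1)}
\lambda^{-jm}\prod_{i\geq2}c_j^{1/r_i}\lambda^{j/r_i'}=(c_j\lambda^{-j})^{1/r}.
\]
Therefore $\|M_0^{\gamma+}\|_{\vw}\gtrsim(\sum_{j\leq N}c_j)^{1/r_1}$, which tends
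to infinity with $N$.
\end{proof}

\section{Proofs of Theorems \ref{characterization} and \ref{threshold}}\label{s3}

We need one result of the linear theory, the parabolic reverse H\"older
inequality \cite[Theorem 5.2]{KS}, \cite[Theorem 5.2]{KM}. The case $n=0$ follows
from the case $n=1$ by adding a dummy space variable.

\begin{lemma}\label{RH}
Let $s\in(1,\infty)$, $\gamma\in(0,1)$, and let the weight $v$ satisfy
\[
\sup_R\left(\fint_{R^-(\gamma)}v\right)
\left(\fint_{R^+(\gamma)}v^{\frac1{1-s}}\right)^{s-1}\leq C_0 .
\]
Then there are $\varepsilon,C>0$, depending only on $n,p,s,\gamma,C_0$, such that
$(\fint_{R^-(0)}v^{1+\varepsilon})^{1/(1+\varepsilon)}\leq C\fint_{R^+(0)}v$ for
all $R$.
\end{lemma}

\begin{proposition}\label{control}
Suppose that $[\vw]_\gamma<\infty$ for all $\gamma\in(0,1)$. Let $T$ be causal of
order $\delta$, and let $0<\delta'<\delta$. Then
\[
\|\omega\,T\vec f\|_{L^q}\lesssim\|\omega S\|_{L^q},\qquad
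S:=\sup_{\nu\in\mathbb N}2^{-\nu\delta'}M_\alpha^{2^{-\nu}+}\vec f .
\]
The constant depends on $\vw$ only through $[\vw]_{\gamma_*}$, for some
$\gamma_*=\gamma_*(p)>0$. If the kernel vanishes for all small $\vartheta$, then
the supremum may be restricted to finitely many $\nu$, independently of $\vec f$.
\end{proposition}

\begin{proof}
We use $\mathcal D(1)$, put $g:=|T\vec f|$, and proceed in three steps.

\emph{Step 1: a covering of the level sets.} By H\"older's inequality,
$v=\omega^q$ satisfies the hypothesis of Lemma \ref{RH} with
$s=1+q\sum_i1/r_i'$. A cell $P$ of generation $j$ lies in $R^-(0)$ for a rectangle
$R$ of edge length $2^j$ with the same initial time. The sets $R^+(0)$ and $P^5$
are separated by a time gap $\sim2^{jp}$. So they lie in the two parts, with a
fixed lag $\gamma_*$, of a comparable rectangle. On at least $\frac78$ of $P^5$,
no $\sigma_i$ exceeds $8m$ times its average. There
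$\fint_{R^+(0)}v\lesssim v$ by \eqref{identity}. Thus
\begin{equation}\label{forward}
\langle v\rangle_P:=\left(\fint_Pv^{1+\varepsilon}\right)^{\frac1{1+\varepsilon}}
\lesssim v\quad\text{on at least $\tfrac78$ of }P^5 .
\end{equation}
This is the only property of $v$ used below. It passes to $\min\{v,N\}$ uniformly
in $N$, so by monotone convergence we may assume that $v$ is bounded.

For $\lambda>0$, let $\mathcal F_\lambda$ be the family of maximal cells $P$ such
that $g>\lambda$ on at least half of $P^5$. The set $\{g>\lambda\}$ has finite
measure by \eqref{weak}. Hence, by the Lebesgue density theorem,
$\mathcal F_\lambda$ covers it up to a null set. Let $G_P\subset P^5$ be given by
Lemma \ref{elementary}(ii). On a subset of $G_P$ of measure at least $|P|/8$, both
$g>\lambda$ and \eqref{forward} hold. Consequently,
\begin{equation}\label{sumcells}
\sum_{P\in\mathcal F_\lambda}|P|\langle v\rangle_P\lesssim v(\{g>\lambda\}).
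\end{equation}

\emph{Step 2: the local estimate.} We claim that for each $\eta\in(0,1)$ there is
$\epsilon>0$ such that
\begin{equation}\label{local}
|P\cap\{g>3\lambda,\ S\leq\epsilon\lambda\}|\leq3\eta|P|
\qquad\text{for all }\lambda>0\text{ and }P\in\mathcal F_\lambda .
\end{equation}
First, for $z_0=(x_0,t_0)$, $L>0$ and $\theta\in(0,1]$,
\begin{equation}\label{averages}
\prod_i\int_{\{y=(\xi,s):\ d_p(y,z_0)<L,\ s-t_0\geq\theta L^p\}}|f_i|
\lesssim\theta^{-\delta'}L^DS(z_0).
\end{equation}
This follows by using the rectangle $R(x_0,t_0+\theta L^p/2,L)$ and the lag
$2^{-\nu}\in[\theta/4,\theta/2)$.

Let $P\in\mathcal F_\lambda$ have temporal side $\tau$ and parent $\widehat P$.
We may assume that $F:=P\cap\{S\leq\epsilon\lambda\}$ is nonempty. Choose
$z_0=(x_0,t_0)\in F$ such that $t>t_0-\eta\tau$ for all $(x,t)\in F$. Choose
$L\sim\tau^{1/p}$ so that $P$ and $\widehat P^5$ lie within distance $L$ of $z_0$,
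and let
\[
U:=\{z=(x,t):\ d_p(z,z_0)\leq L,\ t>t_0+\eta\tau\}.
\]
Then $\widehat P^5\subset U$ and $|F\setminus U|\leq2\eta|P|$.

Let $f_i'$ be the restriction of $f_i$ to times greater than $t_0+\eta\tau$, and
$f_i^0$ the restriction of $f_i'$ to $\{d_p(\cdot,z_0)<8L\}$. The kernel vanishes
where $\vartheta=0$. So multilinearity and \eqref{representation} give, almost
everywhere on $U$,
\[
T\vec f=T\vec f\,'=T\vec f\,^0+\Psi,\qquad
\Psi(z):=\int_{\{h(z_0,\vec y)\geq8L\}}K(z,\vec y)\prod_if_i'(y_i)\,d\vec y .
\]
In this integral, for $z\in U$, we have $h(z,\vec y)\sim h(z_0,\vec y)$ and
$\vartheta(z,\vec y)\lesssim\vartheta(z_0,\vec y)$. Split the domain into the
regions where $h(z_0,\vec y)\sim2^jL$ and $\vartheta(z_0,\vec y)\sim2^{-\nu}$. By
\eqref{kernel} and \eqref{averages}, for $z,z'\in U$,
\begin{equation}\label{tail}
|\Psi(z)-\Psi(z')|\lesssim\sum_{j,\nu\geq0}
\min\{2^{-j\varepsilon_0},2^{-\nu\delta}\}2^{\nu\delta'}S(z_0)
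\lesssim\epsilon\lambda .
\end{equation}
By \eqref{averages} with $\theta\sim\eta$, we also have
$\prod_i\|f_i^0\|_{L^1}\lesssim\eta^{-\delta'}|P|^{m-\alpha}\epsilon\lambda$. So,
for small $\epsilon$, the oscillation of $\Psi$ on $U$ is at most $\lambda/2$ and,
by \eqref{weak}, the set $E:=\{|T\vec f\,^0|>\lambda/2\}$ has measure at most
$\eta|P|$.

By the maximality of $P$, we have $g\leq\lambda$ on more than half of
$\widehat P^5$, and hence on a subset of $U\setminus E$ of positive measure. Thus
$|\Psi|\leq3\lambda/2$ somewhere in $U$, and so $|\Psi|\leq2\lambda$ on $U$. It
follows that $g\leq3\lambda$ almost everywhere on $U\setminus E$, which proves
\eqref{local}.

\emph{Step 3: conclusion.} By H\"older's inequality, \eqref{local} and
\eqref{sumcells},
\[
v(\{g>3\lambda\})\leq C\eta^{\frac\varepsilon{1+\varepsilon}}v(\{g>\lambda\})
+v(\{S>\epsilon\lambda\}).
\]
Fix $\eta$ with $3^qC\eta^{\varepsilon/(1+\varepsilon)}\leq\frac12$. Multiply by
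$\lambda^{q-1}$ and integrate over $(0,\lambda_0)$. The integral of the first term
on the right is finite by \eqref{weak}, since $v$ is bounded and
$q>1/(m-\alpha)$. We absorb it and let $\lambda_0\to\infty$.

If the kernel vanishes for small $\vartheta$, then only boundedly many $\nu$ occur
in \eqref{tail}. So \eqref{averages} is used only for $\theta$ bounded below,
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{characterization}]
Corollary \ref{growth} shows that (i) implies (ii). Assume (ii), and take
$\delta>\delta'>\max\{N,0\}$. By \eqref{necessary}, Proposition \ref{control}
applies, and it gives
\begin{equation}\label{series}
\|T\|_{\vw}^q\lesssim\sum_{\nu\in\mathbb N}2^{-\nu\delta'q}
\|M_\alpha^{2^{-\nu}+}\|_{\vw}^q .
\end{equation}
The series converges, so (iii) holds. A smooth causal operator is causal of every
order, so (iii) implies (iv).

Suppose that (i) fails. For each $\nu\in\mathbb N$ there are then
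$\gamma_\nu\in(0,\frac12]$ and a rectangle $R_\nu=R(x_\nu,t_\nu,L_\nu)$ such that
\[
\gamma_\nu^\nu|R_\nu|^{\alpha-m}\|\omega\one_{R_\nu^-(\gamma_\nu)}\|_{L^q}
\prod_i\|\omega_i^{-1}\one_{R_\nu^+(\gamma_\nu)}\|_{L^{r_i'}}>\nu .
\]
Choose smooth functions $0\leq\varphi_\nu^\pm\leq1$ that equal $1$ on
$R_\nu^\pm(\gamma_\nu)$ and are supported in the interior of
$R(x_\nu,t_\nu,2L_\nu)^\pm(0)$. We can arrange that their derivatives of order $u$
in space and $u'$ in time are $O(\gamma_\nu^{-u'}L_\nu^{-u-pu'})$. Let $T$ be the
integral operator with kernel
\[
K(z,\vec y):=\sum_\nu\gamma_\nu^\nu|R_\nu|^{\alpha-m}\varphi_\nu^-(z)
\prod_i\varphi_\nu^+(y_i).
\]
On the support of the $\nu$th term we have $\vartheta>0$ and $h\leq4L_\nu$. Since
$\sum_\nu\gamma_\nu^{\nu-u'}<\infty$ for every $u'$, the kernel satisfies all the
estimates required of a smooth causal operator. Moreover,
\[
|T\vec f(z)|\lesssim\prod_i\sup_{R\ni z}|R|^{\alpha/m-1}\int_R|f_i| .
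\]
Each factor maps $L^1$ to $L^{m/(m-\alpha),\infty}$, so \eqref{weak} follows from
H\"older's inequality for weak spaces. Thus $T$ is smooth causal. All terms of $K$
are nonnegative, so the test functions used for \eqref{necessary} give
$\|T\|_{\vw}\geq\nu$ for every $\nu$. Hence (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alllags}]
The first assertion follows from Corollary \ref{growth} and \eqref{necessary}.
Let $\alpha>0$ and $f_i\geq0$. Then
$M_\alpha^{\gamma+}\vec f\lesssim I_\alpha^{(2^{-p}\gamma)+}\vec f$, which gives
the necessity of the weight condition.

For the sufficiency, choose a Lipschitz function $\chi$ with
$\one_{[\gamma,1]}\leq\chi\leq\one_{[\gamma/2,1]}$ on $[0,1]$. The operator with
kernel $\chi(\vartheta)h^{-D}$ dominates $I_\alpha^{\gamma+}$ and satisfies
\eqref{kernel}. It satisfies \eqref{weak} because
$h^{-D}\leq\prod_id_p(z,y_i)^{-D/m}$ and each linear fractional integral on the
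right maps $L^1$ to $L^{m/(m-\alpha),\infty}$. Now apply the last assertion of
Proposition \ref{control}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
\emph{Proof of (i).} Since $[\vw]_\gamma\leq[\vw]_0$, Corollary \ref{growth} gives
$\|M_0^{\gamma+}\|_{\vw}\lesssim\gamma^{-m\beta}[\log(2/\gamma)]^{2/r}$. Now use
\eqref{series} with $m\beta<\delta'<\delta$.

\emph{Proof of (ii).} We may assume that $r_1=\min_ir_i$, so that
$\delta r_1<mr_1'$. We use a positive kernel of Hardy type; a linear kernel of
this kind appears in \cite[Section 3.5]{L}. Let $\varphi\geq0$ be smooth,
supported in $(-\frac12,\frac12)$, and equal to $1$ on $[-\frac14,\frac14]$. For
$z=(x,t)$ and $y_i=(\xi_i,s_i)$, put $K(z,\vec y):=0$ if $t\geq0$, and otherwise
\[
K(z,\vec y):=|t|^{-D/p}\varphi\left(\frac{s_1}{|t|}\right)
\prod_{i\geq2}\left(\frac{s_i-t}{|t|}\right)_+^\delta
\varphi\left(\frac{s_i}{4|t|}\right)
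\prod_{i\geq1}\varphi\left(\frac{|\xi_i-x|}{|t|^{1/p}}\right).
\]
Where $K\neq0$ we have $s_1-t\geq|t|/2$ and $h^p\sim|t|$. Hence $K$ satisfies
\eqref{kernel} with $\varepsilon_0=\min\{1,\delta\}$, as well as the corresponding
H\"older estimates in each $y_i$. The integral operator $T$ with this kernel
satisfies $|T\vec f|\lesssim M_0^{0+}\vec f\lesssim\prod_iMf_i$. So $T$ is causal
of order $\delta$, and it suffices to find $\vw\in A^+_{\vec r,r}(0)$ with
$\|T\|_{\vw}=\infty$. Integrating $K$ in the space variables gives a multiple of
the kernel for $n=0$. So, as in the proof of Theorem \ref{lag}(ii), we may assume
that $n=0$.

Choose $\theta>0$ with $\theta(mr_1'-1)>1\geq\theta(\delta r_1-1)$. For a small
$\epsilon>0$, let
\[
\langle t\rangle:=e+|t|,\quad\eta(t):=\epsilon\log^{-\theta}\langle t\rangle,\quad
\ell(t):=\eta(t)\langle t\rangle,\quad\Xi(t):=\int_0^t\frac{ds}{\ell(s)},
\]
and define
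\[
\omega_1:=\langle t\rangle^m\ell^{\,1/r_1'-m},\qquad\omega_i:=e^\Xi\quad(i\geq2).
\]
Then $\sigma_1=\eta^{mr_1'-1}/\langle t\rangle$ is integrable.

We check that $[\vw]_0<\infty$. The derivatives of $\log\ell$ and
$\log\langle t\rangle$ with respect to $\Xi$ are $\ell'$ and $\pm\eta$, and both
are $O(\epsilon)$. So, for small $\epsilon$, the function $\omega^r\ell$ increases
exponentially in $\Xi$, and $\sigma_i\ell$ decreases exponentially for $i\geq2$.
Since $dt=\ell\,d\Xi$,
\[
\int_{-\infty}^t\omega^r\lesssim\omega(t)^r\ell(t),\qquad
\int_t^\infty\sigma_i\lesssim\sigma_i(t)\ell(t)\quad(i\geq2).
\]
Hence the quantity in the definition of $[\vw]_0$ for the interval $[t-h,t+h)$ is
at most a constant times
\[
h^{-m}\omega_1(t)\ell(t)^{m-1/r_1'}\|\sigma_1\|_{L^1}^{1/r_1'}
\sim h^{-m}\langle t\rangle^m .
\]
This is bounded if $h\geq\langle t\rangle/2$. If $h<\langle t\rangle/2$, then
$\omega_1$ is comparable to a constant on the interval and the other weights are
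increasing, so the quantity is again bounded.

Finally, let
$G:=\eta^{\delta r_1}/\ell=\eta^{\delta r_1-1}/\langle t\rangle$, which is not
integrable at $-\infty$. Take $f_1:=\one_{[0,1]}$ and
$f_i:=G^{1/r_i}\omega_i^{-1}\one_{[-X,0]}$ for $i\geq2$. Then
$\prod_i\|f_i\omega_i\|_{L^{r_i}}\sim(\int_{-X}^0G)^{1/r-1/r_1}$. For
$t\in[-X,-4]$, restrict the integration in $s_i$, $i\geq2$, to
$[t+\ell(t),t+2\ell(t)]$. On this interval $G$ and $\omega_i$ are comparable to
their values at $t$. We obtain
\[
\omega\,T\vec f\gtrsim\omega_1\langle t\rangle^{-m}\eta^\delta\ell^{\,m-1}
G^{1/r-1/r_1}\cdot\eta^{(m-2)\delta}
=\eta^{(m-2)\delta}G^{1/r}.
\]
For $m=2$ this gives $\omega\,T\vec f\gtrsim G^{1/r}$ on $[-X,-4]$.

For $m\geq3$, replace the factor $\prod_{i\geq2}((s_i-t)/|t|)_+^\delta$ in the
definition of $K$ by $\min_{i\geq2}((s_i-t)/|t|)_+^\delta$; the two agree if
$m=2$. On the support of $K$ the new factor is $\lesssim\vartheta^\delta$, and it
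is H\"older continuous of exponent $\min\{1,\delta\}$ at the scale $|t|$. So all
the properties of $T$ established above remain true. The new factor is at least
$\eta^\delta$ on the restricted domain of integration, and the same computation
gives
\[
\omega\,T\vec f\gtrsim\omega_1\langle t\rangle^{-m}\eta^\delta\ell^{\,m-1}
G^{1/r-1/r_1}=G^{1/r}\qquad\text{on }[-X,-4].
\]
Thus, for every $m\geq2$,
$\|T\|_{\vw}\gtrsim(\int_{-X}^{-4}G)^{1/r_1}\to\infty$ as $X\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{extrapolation}}\label{s4}

We use the following form of the Rubio de Francia iteration, which does not
require subadditivity.

\begin{lemma}\label{iteration}
Let $\mathcal S$ be a monotone map on nonnegative measurable functions that
commutes with increasing limits and satisfies $\int\mathcal SH\leq C_0\int H$.
Then, for each positive $H_0\in L^1$, there is $H\geq H_0$ with
$\int H\leq2\int H_0$ and $\mathcal SH\leq2C_0H$.
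\end{lemma}

\begin{proof}
The functions $H_{l+1}:=H_0+(2C_0)^{-1}\mathcal SH_l$ increase, and their integrals
are at most $2\int H_0$. Their limit satisfies $H=H_0+(2C_0)^{-1}\mathcal SH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extrapolation}]
We pass from $\vec u$ to $\vec r$ one coordinate at a time, starting with the
coordinates that decrease. The sum of the reciprocals then stays above $\alpha$.
By symmetry, it therefore suffices to treat $\vec u=(u_1,r_2,\dots,r_m)$ with
$u_1\neq r_1$. Let $1/s:=|1/r_1-1/u_1|$.

Take $c$ from Corollary \ref{growth}, and use the cells and the pattern in
\eqref{standard}. Let $\vw\in A^+_{\vec r,q}(c\gamma)$. Then all cells are
$A$-admissible with $A\sim\gamma^{\alpha-m}(1+[\vw]_{\vec r,c\gamma})$. Below,
constants may depend on $\gamma$ and, in a nondecreasing way, on $A$.

We shall replace $\omega_1$ by a new weight $\widetilde\omega_1$. Put
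$\widetilde\omega:=\widetilde\omega_1\omega_2\cdots\omega_m$. Each set
$R^-(\gamma)$ is covered by $O(1/\gamma)$ cells that satisfy \eqref{cover}. Hence
the new tuple lies in $A^+_{\vec u,\widetilde q}(\gamma)$, with constant
$\lesssim1$, provided that for all cells $P$
\begin{equation}\label{goal}
\left(\fint_P\widetilde\omega^{\,\widetilde q}\right)^{1/\widetilde q}
\left(\frac1{|P|}\int_{W(P)}\widetilde\omega_1^{-u_1'}\right)^{1/u_1'}
\prod_{i\geq2}\sigma_{i,k}^{1/r_i'}\lesssim1 .
\end{equation}

\emph{Case (1): $u_1>r_1$.} Here $1/q=1/\widetilde q+1/s$ and
$1/u_1'=1/r_1'+1/s$. Let $\theta:=u_1'/s\in(0,1)$ and, for $H\geq0$,
\[
X_P:=\sigma_{1,k}\left[\frac1{\sigma_1(V_k(P))}\int_{W(P)}
\left(\frac H{\sigma_1}\right)^\theta\sigma_1\right]^{1/\theta},\qquad
\mathcal SH:=\sup_P\Gamma_P^sX_P\frac{v\one_P}{v_P}.
\]
Since $s>r_1$, Lemma \ref{chain}(iii) gives
$\Gamma_P^s\sigma_{1,k}\lesssim\min\{\sigma_1,\sigma_{1,k}\}$ on at least half of
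some $P^{a_j}$. Apply Lemma \ref{embedding} with $U=W$, $F=(H/\sigma_1)^\theta$ and
exponent $1/\theta$, and then Lemma \ref{elementary}(i). We find that
$\Gamma_P^sX_P\leq\inf_P\Pi$ for a function $\Pi$ with $\int\Pi\lesssim\int H$. By
\eqref{vreturn}, $\int\mathcal SH\lesssim\int H$.

Choose $H_0>0$ with $\int H_0\leq2$ and
$|f_1\omega_1|\leq\|f_1\omega_1\|_{L^{r_1}}H_0^{1/r_1}$. Let $H$ be given by Lemma
\ref{iteration}, and put $\widetilde\omega_1:=\omega_1H^{-1/s}$. On $P$ we have
\[
\widetilde\omega=v^{1/\widetilde q}(v/H)^{1/s}
\lesssim v^{1/\widetilde q}\,\Gamma_P^{-1}(v_P/X_P)^{1/s}.
\]
So the first factor in \eqref{goal} is
$\lesssim v_P^{1/q}\Gamma_P^{-1}X_P^{-1/s}$. Since
$\widetilde\omega_1^{-u_1'}=(H/\sigma_1)^\theta\sigma_1$, the second factor equals
$\sigma_{1,k}^{1/r_1'}X_P^{1/s}$. Thus \eqref{goal} holds by the definition of
$\Gamma_P$. H\"older's inequality and the hypothesis now give
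\[
\|g\omega\|_{L^q}\leq\|g\widetilde\omega\|_{L^{\widetilde q}}\|H\|_{L^1}^{1/s}
\lesssim\|f_1\widetilde\omega_1\|_{L^{u_1}}\prod_{i\geq2}\|f_i\omega_i\|_{L^{r_i}}.
\]
This is the desired estimate, because
$|f_1\widetilde\omega_1|\leq\|f_1\omega_1\|_{L^{r_1}}H^{1/u_1}$.

\emph{Case (2): $u_1<r_1$.} Here $1/\widetilde q=1/q+1/s$ and
$1/r_1'=1/u_1'+1/s$. Let $\theta:=\widetilde q/s\in(0,1)$ and
$\mu_P:=\prod_{i\geq2}(\sigma_{i,k}/\sigma_{i,1})^{1/r_i'}\in(0,1]$. For $H\geq0$,
put
\[
X_P:=\frac{v(P^*)}{|P|}\left[\frac1{v(P^*)}\int_P
\left(\frac Hv\right)^\theta v\right]^{1/\theta},\qquad
\mathcal SH:=\sup_P\mu_P^sX_P\frac{\sigma_1\one_{W(P)}}{\sigma_{1,1}}.
\]
Use Lemma \ref{chain}(i), Lemma \ref{embedding} with $\sigma=v$ and
$U=[0,1)^{n+1}$, and Lemma \ref{elementary}(i). They give $X_P\leq\inf_P\Pi$ with
$\int\Pi\lesssim\int H$. Since $\Phi_k\leq\Phi_2$, Lemma \ref{chain}(ii) with $j=1$
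yields $\sigma_{1,k}\lesssim\mu_P^{-r_1'}\sigma_1$ on at least half of $P^{a_1}$.
For each $l\geq0$, we may therefore apply Lemma \ref{return} to the cells with
$2^{-l-1}<\mu_P\leq2^{-l}$, taking $\sigma=\sigma_1$, $U=W$, $a=a_1$,
$\lambda_P=\sigma_{1,1}$ and $\Lambda\sim2^{lr_1'}$. This gives
\[
\int\mathcal SH\lesssim\sum_{l\geq0}2^{-ls}(l+1)\int\Pi\lesssim\int H .
\]

The hypothesis survives if $|g|$ is made smaller. By truncation we may thus assume
that $0<\|g\omega\|_{L^q}<\infty$. Choose $H_0>0$ with $\int H_0\leq2$ and
$|g\omega|\leq\|g\omega\|_{L^q}H_0^{1/q}$. Let $H$ be given by Lemma
\ref{iteration}, and put $\widetilde\omega_1:=\omega_1H^{1/s}$. Since
$\widetilde\omega^{\,\widetilde q}=(H/v)^\theta v$, the first factor in \eqref{goal}
is at most $v_P^{1/q}X_P^{1/s}$. On $W(P)$,
\[
\widetilde\omega_1^{-1}=\sigma_1^{1/u_1'}(\sigma_1/H)^{1/s}
\lesssim\sigma_1^{1/u_1'}\mu_P^{-1}(\sigma_{1,1}/X_P)^{1/s},
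\]
so the second factor is $\lesssim\sigma_{1,1}^{1/r_1'}\mu_P^{-1}X_P^{-1/s}$. Hence
the left side of \eqref{goal} is $\lesssim v_P^{1/q}\Phi_1\leq A$. Finally, the
choice of $H_0$, the hypothesis, and H\"older's inequality give
\[
\|g\omega\|_{L^q}\leq\|g\widetilde\omega\|_{L^{\widetilde q}}
\lesssim\|f_1\omega_1H^{1/s}\|_{L^{u_1}}\prod_{i\geq2}\|f_i\omega_i\|_{L^{r_i}}
\lesssim\prod_{i=1}^m\|f_i\omega_i\|_{L^{r_i}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} H. Aimar, L. Forzani and F. J. Mart\'in-Reyes, On weighted
inequalities for singular integrals, Proc. Amer. Math. Soc. 125 (1997),
2057--2064.

\bibitem{B} L. Berkovits, Parabolic Muckenhoupt weights in the Euclidean space,
J. Math. Anal. Appl. 379 (2011), 524--537.

\bibitem{CKYYZ1} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
extrapolation and its applications to characterizing parabolic BMO spaces via
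parabolic fractional commutators, J. Geom. Anal. (2026).

\bibitem{CKYYZ2} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
extrapolation of compactness with applications to characterizations of the
parabolic CMO space via parabolic fractional commutators, arXiv:2611.05933.

\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, Extrapolation for multilinear
compact operators and applications, Trans. Amer. Math. Soc. 375 (2022),
5011--5070.

\bibitem{CF} R. R. Coifman and C. Fefferman, Weighted norm inequalities for
maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

\bibitem{GT} L. Grafakos and R. H. Torres, Multilinear Calder\'on--Zygmund
theory, Adv. Math. 165 (2002), 124--164.

\bibitem{KM} J. Kinnunen and K. Myyryl\"ainen, Characterizations of parabolic
Muckenhoupt classes, Adv. Math. 444 (2024), 109612.

\bibitem{KS} J. Kinnunen and O. Saari, Parabolic weighted norm inequalities and
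partial differential equations, Anal. PDE 9 (2016), 1711--1736.

\bibitem{KYYZ} W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic Muckenhoupt
weights characterized by parabolic fractional maximal and integral operators with
time lag, Canad. J. Math. (2025), arXiv:2410.04483.

\bibitem{L} A. K. Lerner, The one-sided $A_2$ theorem via sparse domination,
arXiv:2612.03762.

\bibitem{LO} A. K. Lerner and S. Ombrosi, A boundedness criterion for general
maximal operators, Publ. Mat. 54 (2010), 53--71.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and
R. Trujillo-Gonz\'alez, New maximal functions and multiple weights for the
multilinear Calder\'on--Zygmund theory, Adv. Math. 220 (2009), 1222--1264.

\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, Extrapolation for multilinear
Muckenhoupt classes and applications, Adv. Math. 373 (2020), 107286.

\bibitem{LMS} K. Li, K. Moen and W. Sun, The sharp weighted bound for multilinear
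maximal functions and Calder\'on--Zygmund operators, J. Fourier Anal. Appl. 20
(2014), 751--765.

\bibitem{Mo} K. Moen, Weighted inequalities for multilinear fractional integral
operators, Collect. Math. 60 (2009), 213--238.

\bibitem{N} Z. Nieraeth, Quantitative estimates and extrapolation for multilinear
weight classes, Math. Ann. 375 (2019), 453--507.

\bibitem{R} J. L. Rubio de Francia, Factorization theory and $A_p$ weights,
Amer. J. Math. 106 (1984), 533--547.

\bibitem{S} E. Sawyer, Weighted inequalities for the one-sided Hardy--Littlewood
maximal functions, Trans. Amer. Math. Soc. 297 (1986), 53--61.

\bibitem{WX} L. Wu and G. Xie, Sharp $A_p$ bounds for one-sided
Calder\'on--Zygmund operators, arXiv:2612.10151.

\end{thebibliography}

\end{document}
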